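\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[letterpaper,margin=2.45cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathfrak{E}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Hil}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\square$\vskip.4cm}
\newenvironment{proofof}[1]{\noindent{\bf Proof of #1:}}{\hfill$\square$\vskip.4cm}

\title{A Short Proof of Ferromagnetic Ordering of Energy Levels\\
for the Heisenberg Model on Large Boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of a theorem of Nachtergaele, Spitzer and Starr on the
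spin-$1/2$ Heisenberg ferromagnet on $\{1,\dots,L\}^d$, with an explicit bound on the box size.
If $L\geq 8n\max\{n,d\}$, then the lowest energy at total spin $(L^d/2)-n$ lies strictly below
every energy at smaller total spin.

\vspace{8pt}
\noindent
{\small\bf Keywords:} Heisenberg ferromagnet, ordering of energy levels, spin waves,
comparison of Dirichlet forms, Hamming graph.
\vskip.2cm
\noindent
{\small\bf MSC numbers:} 82B10, 82B20, 05C50.
\end{abstract}

\section{Introduction}

This article concerns {\em ferromagnetic ordering of energy levels} (FOEL) for the Heisenberg
model on the box $\B^d(L)=\{1,\dots,L\}^d$.

Write $\E_n$ for the lowest energy at total spin $\frac12L^d-n$.
Nachtergaele, Spitzer and Starr \cite{NSS15} proved that, for fixed $n$ and $d$ and all large $L$,
one has $\E_m>\E_n$ for every $m>n$.
We derive their theorem from the triangle inequality, the Cauchy--Schwarz inequality and one trial vector.
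The only outside input is the textbook theory of $\mathrm{SU}(2)$.

The idea is to bound the Hamiltonian from below by one in which all pairs of sites on a common
coordinate line interact equally. This comparison loses nothing in the lowest one-magnon excitation energy
$\lambda=1-\cos(\pi/L)$. Each coupling in the new model is only $2\lambda/L$, so the crudest
estimate of the attraction between magnons is enough.

\subsection*{Discussion}

FOEL was introduced in \cite{NSS04}, by analogy with the Lieb--Mattis theorem \cite{LM}, and was
proved there for open chains. Its non-strict form at level $n=1$ holds on every graph, by the
theorem of Caputo, Liggett and Richthammer \cite{CLR}. At higher levels it can fail \cite{SST}.

The proof for boxes in \cite{NSS15} adds one vertex at a time, diluting the couplings along the way.
It therefore needs the low-energy spectrum on a family of graphs interpolating between boxes.
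That spectrum is found by comparison with an ideal Bose gas, using a discrete trace theorem and
an extension theorem on the $n$-particle configuration space. None of these steps is needed here.

The closest later work comes from the study of mixing times.
Hermon, Kozma and Salez \cite[Corollary 4]{HKS} prove a comparison which, on boxes, gives
$\E_m\geq(1-o(1))m\lambda$ for $m=o(L^d)$, and $\E_m\geq c_d\,m\lambda$ for all $m$.
Alon \cite{Alon} develops their method further.
Together with an upper bound such as our Proposition \ref{prop:upper}, these estimates would also
prove the theorem of \cite{NSS15}. The strategy of first spreading out the couplings, at no cost
to leading order, is already present in \cite{HKS}. There it rests on the full octopus
inequality of \cite{CLR}, an iteration that produces the heat kernel, and heat kernel bounds,
and it applies to many graphs. For boxes we replace those tools by one exact one-dimensional
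computation, Lemma \ref{lem:line}. This makes the proof self-contained and gives the explicit
bound on $L$. The sources of the individual ingredients are given where they are used.

\section{Set-up and Statement of the main result}

Fix $d\geq1$ and $L\geq2$. Let $\V=\B^d(L)$, let $\mathscr{E}$ be its set of nearest-neighbor
edges, and put
$$
N\,=\,L^d\,,\qquad \lambda\,=\,1-\cos(\pi/L)\,.
$$
On $\Hil=\bigotimes_{x\in\V}\C^2$, with spin-$1/2$ matrices $S_x^{(a)}$, the Hamiltonian is
$$
H\,=\,\sum_{\{x,y\}\in\mathscr{E}}h_{xy}\,,\qquad
h_{xy}\,=\,\frac14-\sum_{a=1}^3S_x^{(a)}S_y^{(a)}\,.
$$
It commutes with $S^{(3)}=\sum_xS_x^{(3)}$ and $S^\pm=\sum_xS_x^\pm$, where
$S_x^\pm=S_x^{(1)}\pm iS_x^{(2)}$.

We regard $\psi\in\Hil$ as a function of the set $X\subseteq\V$ of down spins, and abbreviate
$X\cup\{x\}$ to $X+x$. Then $(S_x^+\psi)(X)$ equals $\psi(X+x)$ if $x\notin X$, and $0$ otherwise.
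For any two distinct sites, $1-2h_{xy}$ exchanges the spins at $x$ and $y$. Hence
\begin{equation}
\label{eq:D}
D_\psi(x,y)\,:=\,\langle\psi,h_{xy}\psi\rangle\,
=\,\frac12\sum_{X\subseteq\V\setminus\{x,y\}}|\psi(X+x)-\psi(X+y)|^2\,.
\end{equation}
In particular $H\geq0$. We set $D_\psi(x,x)=0$.

For an integer $0\leq n\leq N/2$, let $\E_n$ be the least eigenvalue of $H$ on the subspace of
total spin $\frac12N-n$. Let $\Hil^{\mathrm{mag}}(n)$ consist of the functions supported on
$n$-element sets, and let $\Hil(n,n)=\Hil^{\mathrm{mag}}(n)\cap\ker S^+$.
We use two standard facts about $\mathrm{SU}(2)$ \cite{Edmonds}.
First, $\Hil(n,n)$ is the space of highest weight vectors of spin $\frac12N-n$.
It is invariant under $H$, and
\begin{equation}
\label{eq:hw}
\E_n\,=\,\min\{\langle\psi,H\psi\rangle\,:\,\psi\in\Hil(n,n)\,,\ \|\psi\|=1\}\,.
\end{equation}
Second, with $M=\frac12N-n$, the eigenvalues of $S^-S^+$ on $\Hil^{\mathrm{mag}}(n)$ are
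$s(s+1)-M(M+1)$ for $s=M,M+1,\dots,\frac12N$. The nonzero ones are at least $2M+2$.
So the orthogonal projection $P$ onto $\Hil(n,n)$ satisfies
\begin{equation}
\label{eq:proj}
(N-2n+2)\,\|\psi-P\psi\|^2\,\leq\,\|S^+\psi\|^2\qquad\text{for }\psi\in\Hil^{\mathrm{mag}}(n)\,.
\end{equation}

\begin{definition}
The box satisfies strict FOEL-$n$ if $\E_m>\E_n$ for every integer $m$ with $n<m\leq N/2$.
\end{definition}

The following is \cite[Theorem 2.6]{NSS15}, with an explicit threshold.

\begin{theorem}[Main Result]
\label{thm:main}
Let $n,d\in\{1,2,\dots\}$. If $L\geq8n\max\{n,d\}$, then $\B^d(L)$ satisfies strict FOEL-$n$.
\end{theorem}

\subsection{Outline for the rest of the paper}

Section \ref{sec:steps} states a lower bound and an upper bound for the energies, and
Section \ref{sec:cond} deduces the theorem from them. The lower bound is proved in
Sections \ref{sec:A} and \ref{sec:B}, and the upper bound in Section \ref{sec:upper}.

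\section{The two key steps of the proof}
\label{sec:steps}

\subsection{Step I: A lower bound at every total spin}

\begin{proposition}
\label{prop:lower}
For every integer $1\leq m\leq N/2$,
$$
\text{\rm(a)}\quad\E_m\,\geq\,\lambda m\Big(1-\frac{m-1}{L}\Big)\,,
\qquad\qquad
\text{\rm(b)}\quad\E_m\,\geq\,\frac{\lambda m}{2d}\,.
$$
\end{proposition}

Part (a) has the sharp leading constant, and part (b) disposes of large $m$.
Up to the constant, (b) is the bound of Correggi, Giuliani and Seiringer
\cite[Proposition 5.2]{CGS}, stated there for $d=3$.

\subsection{Step II: An upper bound from one spin wave}

\begin{proposition}
\label{prop:upper}
If $n\geq1$ and $N\geq n(n+1)$, then
$$
\E_n\,\leq\,\lambda n\Big(1-\frac{4(n-1)}{N}\Big)^{-1}\,.
$$
\end{proposition}

The hypothesis implies $N\geq2n$ and $N>4(n-1)$, so both sides are defined.
For fixed $n$ and $d$, the two propositions also recover the asymptotic formula
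$\E_n\sim n\pi^2/(2L^2)$ of \cite{NSS15}.

\section{Conditional Proof of the Main Theorem}
\label{sec:cond}

\begin{proofof}{Theorem \ref{thm:main}}
Since $N\geq L\geq8n^2$, Proposition \ref{prop:upper} applies, and
$4(n-1)/N\leq(n-1)/(2n^2)<1/(2n+1)$. Therefore
$$
\E_n\,<\,\lambda\big(n+\tfrac12\big)\,.
$$
Let $n<m\leq N/2$. The function $t\mapsto t(1-(t-1)/L)$ increases on $[0,L/2]$.
So, if $m\leq L/2$, Proposition \ref{prop:lower}(a) gives
$$
\E_m\,\geq\,\lambda\Big(n+1-\frac{n(n+1)}{L}\Big)\,\geq\,\lambda\big(n+\tfrac34\big)\,.
$$
If $m>L/2$, Proposition \ref{prop:lower}(b) and $L\geq8nd$ give
$\E_m\geq\lambda L/(4d)\geq2n\lambda$. In both cases $\E_m>\E_n$.
\end{proofof}

\section{Proof of Key Step I -- Part A: Comparison along a line}
\label{sec:A}

In this section $\psi\in\Hil$ is arbitrary and $D=D_\psi$.

\begin{lemma}
\label{lem:triangle}
For all $x,y,z\in\V$, we have $\sqrt{D(x,z)}\leq\sqrt{D(x,y)}+\sqrt{D(y,z)}$.
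\end{lemma}

This is a form of the three-site case of the octopus inequality \cite{CLR}; see also Chen's moving
particle lemma \cite{Chen}. For spin $1/2$ it is the Euclidean triangle inequality, because
among three spins that are not all equal, exactly one differs from the other two.

\medskip
\begin{proof}
We may assume that $T=\{x,y,z\}$ has three elements. For $p\in T$, form the vector
$$
v_p\,=\,\Big(\psi(Y+p)\,,\ \psi\big(Y\cup(T\setminus\{p\})\big)\Big)_{Y\subseteq\V\setminus T}\,.
$$
Suppose $T=\{p,q,r\}$. The sets $X$ in formula (\ref{eq:D}) for $D(p,q)$ are $Y$ and $Y+r$,
with $Y\subseteq\V\setminus T$. Up to sign, they produce the first and second entries of
$v_p-v_q$, respectively. So $2D(p,q)=\|v_p-v_q\|^2$ for all $p,q\in T$, and the claim follows.
\end{proof}

We will use the first nonconstant eigenfunction of the path, and its increments:
$$
\phi(r)\,=\,-\cos\big(\pi(r-\tfrac12)/L\big)\,,\qquad w_r\,=\,\phi(r+1)-\phi(r)\qquad(r\in\Z)\,.
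$$
Then $w_1,\dots,w_{L-1}>0$, and
\begin{equation}
\label{eq:eigen}
w_0\,=\,w_L\,=\,0\,,\qquad w_{r-1}-w_r\,=\,2\lambda\,\phi(r)\,.
\end{equation}
Summing (\ref{eq:eigen}) over $r$ gives
\begin{equation}
\label{eq:tail}
\sum_{r=1}^L\phi(r)\,=\,0\,,\qquad\sum_{r=k+1}^L\phi(r)\,=\,\frac{w_k}{2\lambda}\quad(1\leq k<L)\,.
\end{equation}
A {\em line} is a set of $L$ sites of $\V$ obtained by fixing all coordinates but one.

\begin{lemma}
\label{lem:line}
Label the sites of a line $1,\dots,L$, in order. Then
$$
\sum_{1\leq r<s\leq L}D(r,s)\,\leq\,\frac{L}{2\lambda}\sum_{k=1}^{L-1}D(k,k+1)\,.
$$
\end{lemma}

A version with a non-sharp constant is in \cite[Lemma 5.3]{NS}. We need the sharp constant, and obtain it from
the method of paths with variable edge lengths (see Kahale \cite{Kahale}), taking the $w_k$ as lengths.

\medskip
\begin{proof}
For $r<s$, Lemma \ref{lem:triangle} and the Cauchy--Schwarz inequality give
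$$
D(r,s)\,\leq\,\bigg(\sum_{k=r}^{s-1}\sqrt{D(k,k+1)}\bigg)^2\,
\leq\,\big(\phi(s)-\phi(r)\big)\sum_{k=r}^{s-1}\frac{D(k,k+1)}{w_k}\,.
$$
Sum over $r<s$. By (\ref{eq:tail}), the total coefficient of $D(k,k+1)/w_k$ is
$$
\sum_{r\leq k<s}\big(\phi(s)-\phi(r)\big)\,
=\,k\sum_{s>k}\phi(s)-(L-k)\sum_{r\leq k}\phi(r)\,
=\,L\sum_{s>k}\phi(s)\,=\,\frac{Lw_k}{2\lambda}\,,
$$
as required.
\end{proof}

Let $\mathscr{F}$ be the set of unordered pairs of sites that differ in exactly one coordinate.
These are the edges of the Hamming graph on $\V$. Each element of $\mathscr{E}$, and each element of
$\mathscr{F}$, lies in exactly one line. Summing Lemma \ref{lem:line} over all lines therefore yields
\begin{equation}
\label{eq:compare}
\langle\psi,H\psi\rangle\,\geq\,\frac{\lambda}{L}\,Q(\psi)\,,\qquad\text{where}\quad
Q(\psi)\,:=\,2\sum_{\{x,y\}\in\mathscr{F}}D_\psi(x,y)\,.
\end{equation}

\section{Proof of Key Step I -- Part B: The Hamming graph}
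\label{sec:B}

It remains to bound $Q$ from below. The bound used for (a) is the Hamming graph case of an
inequality of Lew \cite{Lew}, who proved it by Garland's method; a weighted version is in \cite{Alon}.
The bound used for (b) is the usual comparison with the complete graph \cite{Quastel,DSC,CGS}.
We prove both.

\medskip
\begin{proofof}{Proposition \ref{prop:lower}}
Let $\psi\in\Hil(m,m)$ be a unit vector and let $D=D_\psi$. By (\ref{eq:hw}) and (\ref{eq:compare}),
it suffices to show
$$
\text{(a)}\quad Q(\psi)\,\geq\,Lm-m(m-1)\,,\qquad\qquad\text{(b)}\quad Q(\psi)\,\geq\,\frac{Lm}{2d}\,.
$$
Put $u_x=S_x^+\psi$ and, for $x\neq y$, put $\rho(x,y)=\sum_{X\supseteq\{x,y\}}|\psi(X)|^2\geq0$.
Since $S^+\psi=0$ and $\psi$ is supported on $m$-element sets,
\begin{equation}
\label{eq:sums}
\sum_xu_x\,=\,0\,,\qquad\sum_x\|u_x\|^2\,=\,m\,,\qquad
2\sum_{\{x,y\}\subseteq\V}\rho(x,y)\,=\,m(m-1)\,.
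\end{equation}
In the sum over $X$ that defines $\|u_x-u_y\|^2$, the sets containing neither $x$ nor $y$ contribute
$2D(x,y)$. Those containing exactly one of them contribute $2\rho(x,y)$, and the rest contribute $0$. So
\begin{equation}
\label{eq:split}
2D(x,y)\,=\,\|u_x-u_y\|^2-2\rho(x,y)\,.
\end{equation}
We also use the variance identity, valid for any $U\subseteq\V$:
\begin{equation}
\label{eq:var}
\sum_{\{x,y\}\subseteq U}\|u_x-u_y\|^2\,=\,|U|\sum_{x\in U}\|u_x\|^2-\Big\|\sum_{x\in U}u_x\Big\|^2\,.
\end{equation}

(a) View $u=(u_x)$ as an element of $\ell^2(\V;\Hil)$, and let $A_j$ be the operator that averages over
the $j$th coordinate of $x$. The $A_j$ are commuting orthogonal projections, so
$\sum_j(1-A_j)\geq1-A_1\cdots A_d$. Also $A_1\cdots A_du=0$, by (\ref{eq:sums}).
Applying (\ref{eq:var}) to each line, we get
$$
\sum_{\{x,y\}\in\mathscr{F}}\|u_x-u_y\|^2\,=\,L\sum_{j=1}^d\langle u,(1-A_j)u\rangle\,
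\geq\,L\|u\|^2\,=\,Lm\,.
$$
Now (\ref{eq:split}) and the last identity in (\ref{eq:sums}) give $Q(\psi)\geq Lm-m(m-1)$.

(b) By (\ref{eq:sums}), (\ref{eq:split}), and (\ref{eq:var}) with $U=\V$,
$$
\sum_{(x,y)\in\V^2}D(x,y)\,=\,Nm-m(m-1)\,\geq\,\frac{Nm}{2}\,.
$$
Join $x$ to $y$ through the sites $z^j=(y_1,\dots,y_j,x_{j+1},\dots,x_d)$, for $j=0,\dots,d$.
By Lemma \ref{lem:triangle} and the Cauchy--Schwarz inequality,
$D(x,y)\leq d\sum_{j=1}^dD(z^{j-1},z^j)$.
An ordered pair of sites that differ only in coordinate $j$ equals $(z^{j-1},z^j)$ for exactly
$L^{d-1}$ choices of $(x,y)$, since only $x_1,\dots,x_{j-1},y_{j+1},\dots,y_d$ remain free.
Summing over $(x,y)$ gives $Nm/2\leq dL^{d-1}Q(\psi)$, which is (b).
\end{proofof}

\section{Proof of Key Step II: The trial vector}
\label{sec:upper}

We place all $n$ magnons in the mode $\phi$. This is one of Bloch's spin wave states \cite{Bloch},
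and it is among the trial vectors of \cite{NSS15}. We need only its energy and the norm of its
highest weight component.

\medskip
\begin{proofof}{Proposition \ref{prop:upper}}
Since $L\geq2$, we have $\sum_{r=1}^L\cos(\pi(2r-1)/L)=0$, and so $\sum_{r=1}^L\phi(r)^2=L/2$.
Multiplying (\ref{eq:eigen}) by $\phi(r)$ and summing by parts then gives $\sum_{k=1}^{L-1}w_k^2=\lambda L$.
Thus the function $f(x)=\phi(x_1)$ on $\V$ satisfies
$$
|f|\leq1\,,\qquad\sum_xf(x)=0\,,\qquad\sum_xf(x)^2=\frac N2\,,\qquad
\sum_{\{x,y\}\in\mathscr{E}}\big(f(x)-f(y)\big)^2=\lambda N\,.
$$
Write $f_X=\prod_{x\in X}f(x)$, and define $\psi\in\Hil^{\mathrm{mag}}(n)$ by $\psi(X)=f_X$ for $|X|=n$.
Below, $Y$ ranges over the $(n-1)$-element subsets of $\V$, and $Z=\sum_Yf_Y^2$.
We have $Z>0$, because $f$ is nonzero on at least $N/2\geq n$ sites.
By (\ref{eq:D}),
\begin{equation}
\label{eq:energy}
\langle\psi,H\psi\rangle\,=\,\frac12\sum_{\{x,y\}\in\mathscr{E}}\big(f(x)-f(y)\big)^2
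\sum_{Y:\,x,y\notin Y}f_Y^2\,\leq\,\frac{\lambda NZ}{2}\,.
\end{equation}
Each $n$-element set can be written as $Y+x$ in $n$ ways, so
\begin{equation}
\label{eq:norm}
n\|\psi\|^2\,=\,\sum_Yf_Y^2\sum_{x\notin Y}f(x)^2\,\geq\,\Big(\frac N2-(n-1)\Big)Z\,.
\end{equation}
Next, $(S^+\psi)(Y)=f_Y\sum_{x\notin Y}f(x)=-f_Y\sum_{x\in Y}f(x)$, which gives
$\|S^+\psi\|^2\leq(n-1)^2Z$.
The hypothesis implies $N-2n+2>n(n-1)$, so (\ref{eq:proj}) yields $n\|\psi-P\psi\|^2\leq(n-1)Z$.
Subtracting this from (\ref{eq:norm}),
\begin{equation}
\label{eq:Pnorm}
n\|P\psi\|^2\,\geq\,\Big(\frac N2-2(n-1)\Big)Z\,>\,0\,.
\end{equation}
Finally, $P$ commutes with $H$ and $H\geq0$. By (\ref{eq:hw}), therefore,
$$
\E_n\|P\psi\|^2\,\leq\,\langle P\psi,HP\psi\rangle\,\leq\,\langle\psi,H\psi\rangle\,.
$$
Inserting (\ref{eq:energy}) and (\ref{eq:Pnorm}) proves the proposition.
\end{proofof}

\begin{thebibliography}{99}

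\bibitem{Alon}
G.~Alon. Spectral comparison on Specht modules and mixing of the interchange process.
arXiv:2610.22151 (2026).

\bibitem{Bloch}
F.~Bloch. Zur Theorie des Ferromagnetismus. {\em Z. Phys.} {\bf 61} (1930), 206--219.

\bibitem{CLR}
P.~Caputo, T.~M.~Liggett and T.~Richthammer. Proof of Aldous' spectral gap conjecture.
{\em J. Amer. Math. Soc.} {\bf 23} (2010), 831--851.

\bibitem{Chen}
J.~P.~Chen. The moving particle lemma for the exclusion process on a weighted graph.
{\em Electron. Commun. Probab.} {\bf 22} (2017). arXiv:1606.01577.

\bibitem{CGS}
M.~Correggi, A.~Giuliani and R.~Seiringer. Validity of the spin-wave approximation for the free
energy of the Heisenberg ferromagnet. {\em Commun. Math. Phys.} {\bf 339} (2015), 279--307.

\bibitem{DSC}
P.~Diaconis and L.~Saloff-Coste. Comparison theorems for reversible Markov chains.
{\em Ann. Appl. Probab.} {\bf 3} (1993), 696--730.

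\bibitem{Edmonds}
A.~R.~Edmonds. {\em Angular Momentum in Quantum Mechanics.} Princeton University Press, 1957.

\bibitem{HKS}
J.~Hermon, G.~Kozma and J.~Salez. Universality of cutoff for the Exclusion Process.
arXiv:2609.31187 (2026).

\bibitem{Kahale}
N.~Kahale. A semidefinite bound for mixing rates of Markov chains.
DIMACS Technical Report 95-41 (1995).

\bibitem{Lew}
A.~Lew. Garland's method for token graphs. arXiv:2305.02406 (2023).

\bibitem{LM}
E.~Lieb and D.~Mattis. Ordering energy levels of interacting spin systems.
{\em J. Math. Phys.} {\bf 3} (1962), 749--751.

\bibitem{NSS04}
B.~Nachtergaele, W.~Spitzer and S.~Starr. Ferromagnetic ordering of energy levels.
{\em J. Stat. Phys.} {\bf 116} (2004), 719--738.

\bibitem{NSS15}
B.~Nachtergaele, W.~Spitzer and S.~Starr. Asymptotic ferromagnetic ordering of energy levels for
the Heisenberg model on large boxes. arXiv:1509.00907 (2015).

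\bibitem{NS}
M.~Napi\'orkowski and R.~Seiringer. Free energy asymptotics of the quantum Heisenberg spin chain.
{\em Lett. Math. Phys.} {\bf 111} (2021). arXiv:1912.01967.

\bibitem{Quastel}
J.~Quastel. Diffusion of color in the simple exclusion process.
{\em Comm. Pure Appl. Math.} {\bf 45} (1992), 623--679.

\bibitem{SST}
W.~Spitzer, S.~Starr and L.~Tran. Counterexamples to ferromagnetic ordering of energy levels.
{\em J. Math. Phys.} {\bf 53} (2012), 043302.

\end{thebibliography}

\end{document}
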